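# Enlarging one side: a short proof that maximal operators on product bases map BMO to rectangular BLO

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dafni, Gibara and Yue proved that the maximal operator of a strong product basis maps BMO to rectangular BLO. We give a half-page proof, based on enlarging a single side of a product set. It uses no auxiliary result on BMO, needs no differentiation hypothesis, and gives a smaller constant. Two complements, not needed for this proof, show that the remaining analytic hypotheses can also be dropped, and that the strong maximal operator is unbounded on strong BMO.

## 1. The theorem

### Definitions

We follow [DGY]. A *shape* is an open set of positive finite Lebesgue measure. A *basis* is a family of shapes covering the space. A basis $\mathcal B$ is *engulfing* with constants $\alpha,\beta\ge1$ if:

* **(E1)** each $B\in\mathcal B$ is assigned a shape $\widetilde B\in\mathcal B$ with $B\subset\widetilde B$ and $|\widetilde B|\le\alpha|B|$;
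* **(E2)** whenever $T\in\mathcal B$ meets $B$ and $T\not\subset\widetilde B$, there is $\overline T\in\mathcal B$ with $\widetilde B\cup T\subset\overline T$ and $|\overline T|\le\beta|T|$.

Throughout, $\mathbb R^n=\mathbb R^{n_1}\times\dots\times\mathbb R^{n_k}$ with $k\ge1$, and $\mathcal S_i$ is an engulfing basis in $\mathbb R^{n_i}$ with constants $\alpha_i,\beta_i$. We put
$$
\mathcal S=\{S_1\times\dots\times S_k:S_i\in\mathcal S_i\},\qquad \alpha=\prod_i\alpha_i,\qquad \beta=\max_i\beta_i .
$$
A *strong product basis* in [DGY] is such a basis with $k\ge2$ in which each $\mathcal S_i$ also contains a differentiation basis for $L^1_{\rm loc}$. We do not assume this.

Let $f$ be integrable on every shape of $\mathcal S$, and write $f_T$ or $\langle f\rangle_T$ for its average over $T$. Define
$$
Mf(z)=\sup_{z\in T\in\mathcal S}\langle|f|\rangle_T,\qquad
\|f\|_{*,p}=\sup_{T\in\mathcal S}\langle|f-f_T|^p\rangle_T^{1/p}.
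$$
The space $\mathrm{BMO}^p_{\mathcal S}$ is defined by $\|f\|_{*,p}<\infty$. We write $\|f\|_*=\|f\|_{*,1}$, so that $\|f\|_*\le\|f\|_{*,p}$. Since shapes are open, $Mf$ is lower semicontinuous.

For $z\in S\in\mathcal S$, the *$i$-th fibre of $S$ through $z$* is
$$
\{z_1\}\times\dots\times S_i\times\dots\times\{z_k\}.
$$
For a Borel function $u:\mathbb R^n\to[0,\infty]$, let $m_Su(z)$ be the largest of its essential infima on these $k$ fibres:
$$
m_Su(z)=\max_{1\le i\le k}\ \operatorname*{ess\,inf}_{t\in S_i}\,u(z_1,\dots,z_{i-1},t,z_{i+1},\dots,z_k).
$$
By Tonelli's theorem, $m_Su$ is measurable and $m_Su\le u$ a.e. on $S$. *Rectangular BLO* is defined by the finiteness of
$$
\|u\|_{\rm rec}=\sup_{S\in\mathcal S}\langle u-m_Su\rangle_S .
$$
For $k=1$ this is the usual BLO condition.

**Theorem 1.** *Suppose that $M$ is bounded on $L^p(\mathbb R^n)$ with norm $A_p$, for some $1<p<\infty$. Put $c=\beta+A_p\alpha^{1/p}$, and let $f\in\mathrm{BMO}^p_{\mathcal S}$.*

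*(a) For every $S\in\mathcal S$,*
$$
\langle Mf\rangle_S\le c\,\|f\|_{*,p}+\langle m_S(Mf)\rangle_S .
$$
*If the right side is finite for every $S$, then $Mf$ is finite a.e.*

*(b) If $Mf$ is finite a.e., then $\|Mf\|_{\rm rec}\le c\,\|f\|_{*,p}$.*

*In particular, if $\|\cdot\|_{*,p}\le K\|\cdot\|_*$, then $\|Mf\|_{\rm rec}\le cK\|f\|_*$ for every $f\in\mathrm{BMO}^1_{\mathcal S}$ with $Mf$ finite a.e.*

For $k\ge2$ this contains every assertion of the main theorem of Dafni, Gibara and Yue [DGY, Theorem 6.1]. For $k=1$ it is their theorem on engulfing bases [DGY, Theorem 3.2].

### Previous work

For cubes, Bennett, DeVore and Sharpley [BDS] proved that $M$ is bounded on BMO, provided $Mf\not\equiv\infty$. Bennett [B] improved the target to BLO. Later one-parameter results include sharp constants on trees, due to Osękowski, Slavin and Vasyunin [OSV], and Karagulyan's extension to kernel maximal operators on doubling ball-bases [K]. These settings do not include rectangles.

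For $k\ge2$, the only earlier proof I know is that of [DGY]. It has three ingredients:

1. The shapes meeting $S$ are sorted into $2^k$ classes, according to the set $I$ of directions in which they leave an enlargement of $S$.
2. Each class has its own decomposition $f=g_I+h_I$. For the mixed classes this is built from partial averages of $f$.
3. The pieces are estimated using both directions of the Dafni–Gibara characterisation of $\mathrm{BMO}^p_{\mathcal S}$ by slices ([DG]; see [DGY, Theorem 4.3]). This is where differentiation is needed.

### What is new

The proof in Section 2 needs none of these ingredients. It keeps only the classical distinction between local and nonlocal averages from [BDS, B]. The new observation is that a nonlocal shape has to be enlarged in just *one* direction, however many directions it sticks out in. It then contains a whole fibre, which is all that rectangular BLO requires.

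Besides removing the differentiation hypothesis, this improves the constant. The coefficient of $A_p\alpha^{1/p}$ is $1$, where the argument of [DGY] gives $2+(2^k-2)k2^{k-1}$.

Sections 3 and 4 are complements and play no part in the proof of Theorem 1. Section 3 removes the hypotheses of $L^p$ boundedness and of equivalence of the BMO norms. Section 4 gives a negative answer to the question in [DGY] of whether the strong maximal operator is bounded on strong BMO.

## 2. Proof of Theorem 1

Fix $S\in\mathcal S$ and put
$$
\widetilde S=\widetilde S_1\times\dots\times\widetilde S_k,\qquad g=|f-f_{\widetilde S}|\,\chi_{\widetilde S},\qquad m=m_S(Mf).
$$
We claim that
$$
Mf(z)\le m(z)+\beta\|f\|_*+Mg(z)\qquad\text{for every }z\in S. \tag{1}
$$

Let $z\in S$, and let $T\in\mathcal S$ contain $z$. If a shape $R\in\mathcal S$ contains one of the fibres of $S$ through $z$, then $Mf\ge|f_R|$ on that fibre, so $|f_R|\le m(z)$. For any such $R$, therefore,
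$$
\langle|f|\rangle_T\le m(z)+\langle|f-f_R|\rangle_T. \tag{2}
$$

**Case 1: $T\subset\widetilde S$.** Take $R=\widetilde S$. The last term of (2) is $\langle g\rangle_T\le Mg(z)$.

**Case 2: $T\not\subset\widetilde S$.** Choose one index $i$ with $T_i\not\subset\widetilde S_i$. Since $z_i\in T_i\cap S_i$, (E2) gives $\overline T_i\in\mathcal S_i$ with $S_i\cup T_i\subset\overline T_i$ and $|\overline T_i|\le\beta|T_i|$. Take
$$
R=T_1\times\dots\times T_{i-1}\times\overline T_i\times T_{i+1}\times\dots\times T_k\in\mathcal S .
$$
This contains the $i$-th fibre of $S$ through $z$, because $S_i\subset\overline T_i$ and $z_j\in T_j$ for all $j$. Also $T\subset R$ and $|R|\le\beta|T|$. So the last term of (2) is at most $\beta\langle|f-f_R|\rangle_R\le\beta\|f\|_*$.

Taking the supremum over $T$ proves (1). Next, Hölder's inequality and $|\widetilde S|\le\alpha|S|$ give
$$
\langle Mg\rangle_S\le|S|^{-1/p}\|Mg\|_{L^p}\le A_p|S|^{-1/p}\|g\|_{L^p}\le A_p\alpha^{1/p}\|f\|_{*,p}.
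$$
Averaging (1) over $S$ now gives the inequality in (a). If its right side is always finite, then $Mf$ is integrable on every shape. It is then finite a.e., since countably many shapes cover $\mathbb R^n$.

If $Mf$ is finite a.e., then so is $m$, as $0\le m\le Mf$ a.e. on $S$. Subtracting $m$ from (1) before averaging gives (b). ∎

## 3. First complement: engulfing alone suffices

**Theorem 2.** *Let $\mathcal S$ be any product of $k\ge1$ engulfing bases.*

*(i) For every $1<p<\infty$, $M$ is bounded on $L^p$, with*
$$
A_p^p\le\Big(\frac{2^pp}{p-1}\Big)^k\prod_i\alpha_i\beta_i .
$$

*(ii) Parts (a) and (b) of Theorem 1 hold for every $f\in\mathrm{BMO}^1_{\mathcal S}$, with $c\,\|f\|_{*,p}$ replaced by*
$$
\big(\max\{\beta,3\}+2\alpha A_2^2\big)\,\|f\|_* .
$$

Part (i) is Wiener's covering argument followed by the iteration of Jessen, Marcinkiewicz and Zygmund [JMZ], once the covering property (3) below is established. Part (ii) uses the familiar device of passing to a power below $1$, or to a median, at the cost of an oscillation term; compare Lerner [L].

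*Proof of (i).* We first show that if $B_1,\dots,B_N\in\mathcal S_i$ all meet $B\in\mathcal S_i$ and have measure at most $|B|$, then
$$
|B_1\cup\dots\cup B_N|\le\alpha_i\beta_i|B|. \tag{3}
$$
Starting from $U_0=B$, we construct $U_j\in\mathcal S_i$ such that
$$
B\subset U_j,\qquad |U_j|\le\beta_i|B|,\qquad B_1\cup\dots\cup B_j\subset\widetilde U_j .
$$
If $B_{j+1}\subset\widetilde U_j$, take $U_{j+1}=U_j$. Otherwise, since $B_{j+1}$ meets $U_j$, (E2) supplies $U_{j+1}\supset\widetilde U_j\cup B_{j+1}$ with $|U_{j+1}|\le\beta_i|B_{j+1}|\le\beta_i|B|$. The three properties persist in both cases. Since $|\widetilde U_N|\le\alpha_i\beta_i|B|$, (3) follows.

Now let $M_i$ be the maximal operator of a finite subfamily of $\mathcal S_i$, set equal to zero outside the union of that subfamily. Let $h\in L^1(\mathbb R^{n_i})$ and $\lambda>0$. Go through the members $B$ with $\langle|h|\rangle_B>\lambda$ in order of decreasing measure, and select each one that is disjoint from those already selected. Each member considered meets a selected one of at least the same measure. By (3),
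$$
|\{M_ih>\lambda\}|\le\alpha_i\beta_i\sum_{B\text{ selected}}|B|\le\frac{\alpha_i\beta_i}{\lambda}\|h\|_{L^1}.
$$
For $h\in L^p$, apply this to $h\chi_{\{|h|>\lambda/2\}}$ at level $\lambda/2$. This gives
$$
\|M_ih\|_{L^p}^p\le 2p\,\alpha_i\beta_i\int_0^\infty\lambda^{p-2}\int_{\{|h|>\lambda/2\}}|h(x)|\,dx\,d\lambda=\frac{2^pp}{p-1}\,\alpha_i\beta_i\|h\|_{L^p}^p .
$$

By Tonelli's theorem, the maximal operator of a finite subfamily of $\mathcal S$ is dominated by a composition $M_1\cdots M_k$, where $M_i$ acts in the $i$-th variable. It therefore satisfies the bound in (i).

Finally, let $h\in L^p(\mathbb R^n)$. For each rational $\lambda$, Lindelöf's theorem shows that $\{Mh>\lambda\}$ is a countable union of shapes $T$ with $\langle|h|\rangle_T>\lambda$. So a countable subfamily of $\mathcal S$ suffices to compute $Mh$, and monotone convergence finishes the proof. ∎

*Proof of (ii).* Keep the notation of Section 2. Case 2 used only $\|f\|_*$ and needs no change. In Case 1 we have, on $T$,
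$$
|f_T-f_{\widetilde S}|^{1/2}\le|f-f_T|^{1/2}+\sqrt g .
$$
Averaging over $T$ and using the Cauchy–Schwarz inequality gives
$$
|f_T-f_{\widetilde S}|^{1/2}\le\|f\|_*^{1/2}+M(\sqrt g)(z).
$$
Hence the last term of (2) satisfies
$$
\langle|f-f_{\widetilde S}|\rangle_T\le\|f\|_*+|f_T-f_{\widetilde S}|\le3\|f\|_*+2\big(M(\sqrt g)(z)\big)^2 .
$$
In place of (1) we obtain
$$
Mf\le m+\max\{\beta,3\}\|f\|_*+2\big(M\sqrt g\big)^2\qquad\text{on }S .
$$
By (i), the average of the last term over $S$ is at most $2A_2^2\|g\|_{L^1}/|S|\le2\alpha A_2^2\|f\|_*$. We conclude as in Section 2. ∎

## 4. Second complement: rectangular BLO cannot be replaced by BMO

Let $\mathcal S$ be the basis of axis-parallel rectangles in $\mathbb R^2$. Then $M$ is the strong maximal operator and $\|\cdot\|_*$ is the strong BMO norm. Whether $M$ is bounded on strong BMO was left open in [DGY].

Shaabani [S] showed that $M$ is unbounded on the larger, ordinary BMO space defined by squares. Dafni and Moonens [DM, Theorem 1.4] extended this to spaces in which the oscillation on a rectangle of eccentricity $\sigma$ may grow like $1+\sqrt{\log\sigma}$. The following example lies in strong BMO itself. It uses Shaabani's idea of placing peaks at different heights on different horizontal scales.

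**Proposition 3.** *There are bounded continuous functions $f_N$ on $\mathbb R^2$, $N\ge4$, such that $\sup_N\|f_N\|_*<\infty$, while the mean oscillation of $Mf_N$ on the square $(0,4)^2$ is at least $(N-3)/16$.*

*Proof.* Put
$$
\varphi(t)=\min\{N,\log^+(1/|t|)\},\qquad a(x)=\min\{1,e^{-N}\log^+|x|\},
$$
with $\varphi(0)=N$ and $a(0)=0$. Define $f=f_N$ by $f(x,y)=\varphi(y-a(x))$.

The function $\varphi$ is $e^N$-Lipschitz. It is also a $1$-Lipschitz function of $\log|t|$. Hence, wherever the logarithms are finite,
$$
|f(x,y)-f(x',y)|\le\big|\log|x|-\log|x'|\big|, \tag{4}
$$
$$
|f(x',y)-f(x',y')|\le\big|\log|y-a(x')|-\log|y'-a(x')|\big| .
$$
Add these inequalities and average over $(x,y)$ and $(x',y')$ in a rectangle. This gives $\|f\|_*\le4\|\log|\cdot|\|_{\mathrm{BMO}(\mathbb R)}$, which is finite [JN] and independent of $N$.

Let $(x,y)\in(0,1)^2$ and put $r=\exp(e^Ny)>1$. Then $a(r)=y$, so $f(r,y)=N$. By (4),
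$$
\frac1r\int_0^rf(t,y)\,dt\ge N-\frac1r\int_0^r\log\frac rt\,dt=N-1 .
$$
Since $f$ is continuous, the rectangles $(0,r)\times(y-\delta,y+\delta)$ with $\delta\to0$ show that $Mf\ge N-1$ on $(0,1)^2$.

On the other hand, $f(x,y)=0$ for $y\ge2$, and $\int_{\mathbb R}f(x,y)\,dy\le2$ for every $x$. A rectangle that meets both $\{y>3\}$ and $\{f\ne0\}$ has height greater than $1$. So $Mf\le2$ on $(0,1)\times(3,4)$.

For every constant $\gamma$, these two unit squares give
$$
\int_{(0,4)^2}|Mf-\gamma|\ge(N-1-\gamma)+(\gamma-2)=N-3 .
$$
Dividing by $16$ proves the proposition. ∎
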